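\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Implications of causality on the $Z\to\gamma\gamma$ and $H\to\gamma\gamma\gamma$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lorentz-violating $Z\gamma\gamma$ vertex induces the decay $H\to\gamma Z^*\to\gamma\gamma\gamma$, whose branching ratio is restricted to the $10^{-8}$ level by direct searches for $Z\to\gamma\gamma$. We show that, if Lorentz violation comes from background fields of a causal theory, the same vertex slows down the photon by an amount that no other interaction can cancel. For a general contact vertex valid up to 1 TeV, the timing of GW170817 then gives $BR(Z\to\gamma\gamma)<1.9\times10^{-13}$ and $BR(H\to\gamma Z^*\to\gamma\gamma\gamma)<5.0\times10^{-16}$ at 95\% C.L., for bosons at rest and with all coefficients free at once. When photon exchange and the lowest-dimensional $H\gamma\gamma\gamma$ vertex are added, the bound on the Higgs decay is $3.3\times10^{-13}$.
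\end{abstract}

\maketitle

A decay that a symmetry forbids is a clean test of that symmetry, provided that other data leave room for an observable rate. We examine how much room is left for $Z\to\gamma\gamma$ and $H\to\gamma\gamma\gamma$.

The first decay is excluded by the Landau-Yang theorem~\cite{LY} as long as Lorentz symmetry and Bose statistics hold. It becomes possible in the presence of the constant background tensors of the Standard Model Extension~\cite{SME}, and it has been calculated in noncommutative theories~\cite{NC} and from CPT-odd fermion loops~\cite{Castro}. The second decay violates charge conjugation. A recent survey finds it negligible in the Standard Model (SM) and lists no experimental limit~\cite{Survey}. Cordero-Cid, L\'opez-Osorio, Mart\'{\i}nez-Pascual, and Toscano~\cite{CLMT} linked the two decays through the $Z$ resonance and obtained $BR(H\to\gamma\gamma\gamma)<7.38\times10^{-8}$. With the CDF limit $BR(Z\to\gamma\gamma)<1.46\times10^{-5}$~\cite{CDF}, their argument gives about $2.2\times10^{-8}$. We know of no stronger bound for a general vertex.

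In this report we lower that bound by more than seven orders of magnitude, under two assumptions stated below. A $Z\gamma\gamma$ vertex lets a photon scatter off a slowly varying background into $Z\gamma$, and causality converts this absorption into a refractive index. The tools are known. Forward dispersion relations go back to Refs.~\cite{KK}, and their connection with subluminal propagation was developed in Ref.~\cite{Adams}. We use the transfer-function form of the argument~\cite{CEMZ} and retain the calculable part of the dispersive integral, as in Refs.~\cite{Improved}. Positivity has also been used to fix the signs of Lorentz-violating terms induced by ultralight dark matter~\cite{ULDM}. Our contribution is an inequality between the forbidden widths and the speed of light, and the limits that follow from it.

We work at the lowest nonvanishing order in the backgrounds, collectively called $b$, and in the SM couplings. Our assumptions are the following.

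(i) \emph{Causality.} The $b$ are nongravitational background fields of a unitary, Lorentz-invariant theory. No signal leaves the light cone on which gravitational waves travel, whether $b$ is constant or slowly modulated, and the limit of long modulation wavelength is smooth. As usual, the actual background is taken to be constant.

(ii) \emph{Locality.} Up to an invariant mass $\Lambda>m\equiv m_Z$, the vertex is the contact interaction
\begin{equation}
{\cal L}=K^{\alpha\mu\nu\rho\sigma}Z_\alpha F_{\mu\nu}F_{\rho\sigma}
+K^{\alpha\beta\mu\nu\rho\sigma}Z_{\alpha\beta}F_{\mu\nu}F_{\rho\sigma}\,,
\label{gen}
\end{equation}
where $Z_{\alpha\beta}=\partial_\alpha Z_\beta-\partial_\beta Z_\alpha$ and the $84+126$ real coefficients $K$ are linear in $b$. Terms with further derivatives, on the fields or on $b$, are neglected.

Equation~(\ref{gen}) contains all the $Z\gamma\gamma$ structures displayed in Refs.~\cite{NC,CLMT}. Other operators may be present, including terms quadratic in $b$ that modify photon propagation directly. We will show that (i) allows only the Lorentz representations $(j_1,j_2)$ with $j_1+j_2\le1$ in $K$. The product $FF$ contains $2(0,0)+(2,0)+(0,2)+(1,1)$. Multiplying by $Z_\alpha$ and $Z_{\alpha\beta}$, one finds that these representations are three vectors and four two-forms. We describe the two cases first.

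\textbf{The CPT-odd scenario.} The vector coefficients enter as
\begin{equation}
{\cal L}_{odd}=\tfrac14\,a^\alpha Z_\alpha F_{\mu\nu}F^{\mu\nu}
+\tfrac14\,\tilde a^\alpha Z_\alpha F_{\mu\nu}\tilde F^{\mu\nu}
+c_\beta Z_\alpha T^{\alpha\beta}\,,
\end{equation}
where $T^{\alpha\beta}$ is the Maxwell stress tensor. Consider a $Z$ at rest with polarization $\bm\epsilon$, and let $\bm e_+$ be a unit circular polarization vector about the decay axis. Up to phases, the amplitudes are $\frac12m^2(\bm a+i\tilde{\bm a})\cdot\bm\epsilon$ for equal photon helicities and $m^2(\bm c\cdot\bm e_+)(\bm\epsilon\cdot\bm e_+)$ for opposite ones, together with their conjugates. The unpolarized width is $\sum|{\cal M}|^2/(96\pi m)$, averaged over the axis, so
\begin{equation}
\Gamma_{odd}=m^3\left[\frac{\bm a^2+\tilde{\bm a}^2}{192\pi}+\frac{\bm c^2}{144\pi}\right].
\label{Godd}
\end{equation}

\textbf{The CPT-even scenario.} Write $\bm F_\pm=\bm E\pm i\bm B$, and define $\bm Z_\pm$ from $Z_{\alpha\beta}$ in the same way. A real two-form is equivalent to a complex three-vector $\bm\theta$, and the four operators are
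\begin{equation}
{\cal L}_{even}=\tfrac12(\bm\theta_1\!\cdot\!\bm Z_+)\bm F_+^2
+(\bm\theta_2\!\cdot\!\bm F_+)(\bm Z_+\!\cdot\!\bm F_+)
+\tfrac12(\bm\theta_3\!\cdot\!\bm Z_+)\bm F_-^2
+(\bm\theta_4\!\cdot\!\bm F_+)(\bm Z_-\!\cdot\!\bm F_-)+\textrm{c.c.}
\label{Leven}
\end{equation}
In the $Z$ rest frame, $\bm Z_+=\bm Z_-=im\bm\epsilon$. A photon of definite helicity has only one of $\bm F_\pm$ nonzero, equal to $m\bm e_+$ or $m\bm e_+^*$ up to a phase. The amplitudes are therefore
\[
m^3\,\bm\epsilon\cdot(\bm\theta_1+\bm\theta_3^*+\bm\theta_{2\perp})\,,\qquad
m^3\,[(\bm\theta_4+\bm\theta_4^*)\cdot\bm e_+]\,(\bm\epsilon\cdot\bm e_+)\,,
\]
and their conjugates, where $\perp$ denotes the part transverse to the decay axis. This gives
\begin{equation}
\Gamma_{even}=\frac{m^5}{48\pi}\,R(\bm\theta)\,,\qquad
R=\left|\bm\theta_1+\bm\theta_3^*+\tfrac23\bm\theta_2\right|^2+\tfrac29|\bm\theta_2|^2+\tfrac13|\bm\theta_4+\bm\theta_4^*|^2\,.
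\label{Geven}
\end{equation}
For real polarization vectors, the CPT-odd amplitude is real and the CPT-even one is imaginary. Hence $\Gamma(Z\to\gamma\gamma)=\Gamma_{odd}+\Gamma_{even}$.

\textbf{The sum rule.} Let $n=(1,\hat{\bm n})$ and $\bar n=(1,-\hat{\bm n})$. We send a photon of momentum $k=En$ through a long train of the modulated background $\sqrt2\,b\cos(q\cdot x)$, with $q=\omega\bar n$. This background does not depend on $n\cdot x$, so the forward amplitude $S(E)$, averaged over polarizations, is a transfer function in that variable. Causality and unitarity make it analytic for ${\rm Im}\,E>0$, with $|S|\le1$ there~\cite{CEMZ}. Reality of the field gives $S(-E^*)=S(E)^*$.

For a path of length $L$, write $S=1+iLT/(2E)+\dots$. The lowest-order term of $T$ then obeys ${\rm Im}(T/E)\ge0$ in the upper half plane. A term linear in $b$ would have to obey this for both signs of $b$. Its $T/E$ would be a real constant, which the reality condition sets to zero. The same holds for constant $b$. Thus $T$ is quadratic in $b$, and $T/E$ is a symmetric Herglotz function. Every such function has the representation~\cite{Herglotz}
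\begin{equation}
T(E,\omega)=c_\infty E^2-c_0+\frac{2E^2}{\pi}\int_0^\infty\frac{dE'}{E'}\,\frac{{\rm Im}\,T(E',\omega)}{E'^2-E^2}\,,\qquad c_\infty,\;c_0,\;{\rm Im}\,T\ge0\,.
\label{herg}
\end{equation}
A direct modification of the photon kinetic term contributes to $c_\infty$, so it cannot cancel the integral.

The modulation has unit mean square, so $T$ tends to its constant-background value as $\omega\to0$. That value is built by contracting constant tensors with the null vector $k$, and is an even polynomial in $E$. The Herglotz property limits its degree to two:
\[
T(E,0)=2\delta(\hat{\bm n})E^2+\textrm{const}\,.
\]
Here $1+\delta$ is the polarization-averaged refractive index relative to gravitational waves. The constant is a photon mass term, which plays no role.

The optical theorem gives ${\rm Im}\,T=\frac14\sum_X\int d\Phi_X\overline{|{\cal M}|^2}$. In this expression ${\cal M}$ is the amplitude for $\gamma\to X$ in the background $b\,e^{-iq\cdot x}$, and the bar averages over the initial polarization and sums over the final ones. One factor of $1/2$ appears because the modulation has Fourier amplitude $b/\sqrt2$. We set $E=i\kappa$ in Eq.~(\ref{herg}), divide by $-\kappa^2$, and keep only the range $s=(k+q)^2=4E'\omega<\Lambda^2$ of the integral. Taking $\omega\to0$ and then $\kappa\to\infty$, we obtain
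\begin{equation}
\delta(\hat{\bm n})\ \ge\ \lim_{\omega\to0}\frac1{4\pi}\sum_X\int^{\Lambda^2}\frac{ds}{s}\int d\Phi_X\,\frac{\overline{|{\cal M}|^2}}{E^2}\,,\qquad E=\frac{s}{4\omega}\,.
\label{sum}
\end{equation}
Every channel is nonnegative, so any of them may be dropped. For $X=Z(p)\gamma(l)$ one has $d\Phi_X=dt/(8\pi s)$, with $t=(k-l)^2\in[m^2-s,0]$ and $u=m^2-s-t$.

We first use the fact that the right-hand side must be finite. Assign boost weight $1$ to $n$, $-1$ to $\bar n$, and $0$ to transverse vectors. At fixed $s$ and $t$,
\[
l=yEn+\bm l+O(E^{-1})\,,\qquad p=xEn-\bm l+O(E^{-1})\,,
\]
where $x+y=1$ and $\bm l$ is transverse. Label the transverse polarizations of the initial photon, the final photon, and the $Z$ by unit vectors $e,e',e''$, choosing $\bar n\cdot\epsilon=0$. The tensors contracted with $K$ are
\begin{align}
k\wedge\epsilon&=E\,n\wedge e\,, & l\wedge\epsilon'&=yE\,n\wedge e'+W(e')+O(E^{-1})\,,\nonumber\\
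\epsilon_T&=e''+O(E^{-1})\,, & p\wedge\epsilon_T&=xE\,n\wedge e''-W(e'')+O(E^{-1})\,,\nonumber\\
\epsilon_L&=xEn/m+O(1)\,, & p\wedge\epsilon_L&=O(1)\,,
\label{weights}
\end{align}
where the forms $W(e)=\bm l\wedge e+\frac12(\bm l\cdot\bm e)\,n\wedge\bar n$ span the two-forms of weight zero.

Finiteness requires the $E^3$ and $E^2$ terms of ${\cal M}$ to vanish on an open set of $(x,\bm l)$. The $E^3$ terms are proportional to the contractions of $K$ with weights $(1,1,1)$, so these vanish. At order $E^2$ and for a transverse $Z$, three types of contraction appear: $(1,1,0)$ for $Z_\alpha$, and $(1,1,0)$ and $(1,0,1)$ for $Z_{\alpha\beta}$. They multiply the independent functions $y$, $y\bm l$, and $x\bm l$, so each vanishes. The longitudinal polarization then isolates the remaining type, $(1,0,1)$ for $Z_\alpha$. By Bose symmetry, all contractions of total weight two or more vanish, for every $\hat{\bm n}$.

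Now, a $(j_1,j_2)$ component of $K$ has a contraction of weight $j_1+j_2$. It is obtained by saturating its symmetric spinor indices with the spinor of $n$ and its conjugate, and it vanishes for all $\hat{\bm n}$ only if the component is zero. Therefore only the two scenarios above survive.

In those scenarios ${\cal M}$ grows linearly with $E$. Its leading term is obtained by the replacements
\begin{equation}
a^\mu\to\frac{2a\cdot k}{s}\,q^\mu\,,\qquad
\bm\theta_j\to\vartheta_j\bm F_+(q)\,,\qquad
\vartheta_j=\frac{\bm\theta_j\cdot\bm F_+(k)}{\bm F_+(q)\cdot\bm F_+(k)}\,,
\end{equation}
and likewise for $\tilde a$ and $c$. Here $\bm F_+(k)$ is the field of a circularly polarized wave with momentum $k$ and unit polarization vector. Up to a common phase, $\vartheta_j=2E\,\bm\theta_j\cdot\bm e_+/s$, with $\bm e_+$ now taken about $\hat{\bm n}$. The vector, $\bm\theta$, and $\bm\theta^*$ terms carry different angular momenta about $\hat{\bm n}$, so they do not interfere after the azimuthal integration.

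For equal photon dualities, the vector terms give $|{\cal M}|=|(a\pm i\tilde a)\cdot k|\,|t|\,|q\cdot\epsilon|/s$, and $\sum|q\cdot\epsilon|^2=(s+u)^2/4m^2$. For opposite dualities, the matrix element of $T^{\alpha\beta}$ is $\frac12J^\alpha J^\beta$, where $J^\alpha=\langle k|\gamma^\alpha|l]$ satisfies $|q\cdot J|^2=|su|$ and $\sum|\epsilon\cdot J|^2=2|t|+|su|/m^2$. Hence
\begin{equation}
\overline{|{\cal M}_{odd}|^2}=\frac{[(a\cdot k)^2+(\tilde a\cdot k)^2]\,A+4(c\cdot k)^2\,G}{4m^2s^2}\,,
\end{equation}
with $A$ and $G$ given in Eq.~(\ref{ints}) below.

The two-form terms are simplest in the $Z$ rest frame, where $(k_1,k_2,k_3)=(k,-l,q)$ lie in a plane with unit normal $\bm\nu$. There $\bm F_+(k_i)=\sqrt2\,\bm v_i$ and $\bm F_-(k_i)=\sqrt2\,\bm v_i^*$ up to phases, with $\bm v_i=k_i^0\bm\nu+i\bm k_i\times\bm\nu$. For distinct $i,j,r$ and $s_{ij}=2k_i\cdot k_j$,
\[
2\bm v_i\cdot\bm v_j=s_{ij}\,,\qquad 2m^2\bm v_i\cdot\bm v_j^*=s_{ir}s_{jr}\,,\qquad 2m^2|\bm v_i|^2=(s_{ij}+s_{ir})^2\,.
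\]
The four helicity amplitudes linear in $\bm\theta$ are $\sqrt2\,m\,\bm\epsilon\cdot\bm V$, with
\[
\bm V=\vartheta_1t\,\bm v_3+\vartheta_2(s\,\bm v_2+u\,\bm v_1)\,,\quad
\vartheta_3t\,\bm v_3\,,\quad \vartheta_4s\,\bm v_2^*\,,\quad \vartheta_4u\,\bm v_1^*\,.
\]
The $\bm\theta^*$ terms contribute equally, which compensates for the polarization average. Therefore
\begin{equation}
\overline{|{\cal M}_{even}|^2}=A\left(|\vartheta_1|^2+|\vartheta_3|^2\right)+B|\vartheta_4|^2+2C\,{\rm Re}\,\vartheta_1\vartheta_2^*+D|\vartheta_2|^2\,.
\end{equation}
The polynomials, and their integrals over $t$ in units of $(s-m^2)^3/30$, are
\begin{align}
A&=t^2(s+u)^2 &&\longrightarrow\quad 6s^2+3sm^2+m^4\,,\nonumber\\
B&=s^2(t+u)^2+u^2(s+t)^2 &&\longrightarrow\quad 36s^2+3sm^2+m^4\,,\nonumber\\
C&=t^2(s^2+u^2) &&\longrightarrow\quad 11s^2-2sm^2+m^4\,,\nonumber\\
D&=B+2s^2u^2 &&\longrightarrow\quad 56s^2+3sm^2+m^4\,,\nonumber\\
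G&=s^2u^2+2m^2stu &&\longrightarrow\quad 10s^2+10sm^2\,.
\label{ints}
\end{align}
The $sm^2$ and $m^4$ terms define positive semidefinite forms, so we may discard them. Equation~(\ref{sum}) becomes
\begin{equation}
\delta(\hat{\bm n})\ge Q_Z(n)\equiv\frac{h(\Lambda^2/m^2)}{960\pi^2}
\left\{\tfrac32m^2\left[(a\cdot n)^2+(\tilde a\cdot n)^2\right]+10m^2(c\cdot n)^2+4m^4N(\bm\theta\cdot\bm e_+)\right\},
\label{Q}
\end{equation}
where
\begin{align}
h(r)&=\int_1^r\frac{(z-1)^3}{z^2}\,dz=\frac{r^2}2-3r+3\ln r+\frac1r+\frac32\,,\\
N(\theta)&=6\left|\theta_1+\tfrac{11}6\theta_2\right|^2+\tfrac{215}6|\theta_2|^2+6|\theta_3|^2+36|\theta_4|^2\,.
\end{align}

\textbf{The branching ratios.} Let $\bar Q_Z$ be the average of $Q_Z$ over directions. Under this average, $(a\cdot n)^2\to a_0^2+\bm a^2/3$ and $N(\bm\theta\cdot\bm e_+)\to N(\bm\theta)/3$. The result is positive definite in all the surviving coefficients.

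To compare $R$ with $N$, let $N'=N-36|\bm\theta_4|^2$ and write
\[
\bm\theta_1+\bm\theta_3^*+\tfrac23\bm\theta_2=\left(\bm\theta_1+\tfrac{11}6\bm\theta_2\right)+\bm\theta_3^*-\tfrac76\bm\theta_2\,.
\]
The Cauchy-Schwarz inequality gives
\[
R\le\left(\tfrac16+\tfrac16+\tfrac{49}{1290}\right)N'+\tfrac{4}{645}N'+\tfrac43|\bm\theta_4|^2\le\tfrac25N\,.
\]
From Eqs.~(\ref{Godd}), (\ref{Geven}), and (\ref{Q}), the ratio $h\Gamma/(m\bar Q_Z)$ is then at most $10\pi$ for $a$ and $\tilde a$, $2\pi$ for $c$, and $6\pi$ for the two-forms. These sectors add in both $\Gamma$ and $\bar Q_Z$, so
\begin{equation}
BR(Z\to\gamma\gamma)\le\frac{10\pi m}{\Gamma_Z}\,\frac{\bar Q_Z}{h(\Lambda^2/m^2)}\,.
\label{mainZ}
\end{equation}
Equality holds for a purely spatial $a^\mu$, which multiplies the CPT-odd structure displayed in Ref.~\cite{CLMT}.

In $H\to\gamma Z$ the $Z$ is polarized and moving, and both facts matter when Lorentz symmetry is broken. We use the narrow width approximation, as in Ref.~\cite{CLMT}. The three diagrams cannot resonate together, because $2m^2>m_H^2$. Only the two transverse helicities are produced, with equal probability, and their mean width is at most $3/2$ of the unpolarized one.

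As for the motion, $Q_Z=Q_{\mu\nu}n^\mu n^\nu$ for a tensor $Q_{\mu\nu}$ that can be chosen traceless. Its average in a frame of four-velocity $U$ is $\frac43Q_{\mu\nu}U^\mu U^\nu$. Averaging over the direction of a $Z$ with Lorentz factor $\gamma_Z$ therefore multiplies $\bar Q_Z$ by
\begin{equation}
\frac{4\gamma_Z^2-1}{3}=\frac{1+z+z^2}{3z}\,,\qquad z=\frac{m^2}{m_H^2}\,.
\label{boost}
\end{equation}
For a Higgs boson at rest we arrive at
\begin{equation}
BR(H\to\gamma Z^*\to\gamma\gamma\gamma)\le C_Z\bar Q_Z\,,\qquad
C_Z=\frac{1+z+z^2}{2z}\,\frac{10\pi m}{\Gamma_Z}\,\frac{BR(H\to\gamma Z)}{h(\Lambda^2/m^2)}\,.
\label{mainH}
\end{equation}

We now insert data. The gamma rays of GRB 170817A arrived $1.74$ s after GW170817. Provided that they were not emitted before the merger, this gives $\delta\le7\times10^{-16}$ along that line of sight~\cite{GW}. Any difference between the two polarizations is negligible, since it is bounded at the $10^{-32}$ level~\cite{KM}.

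A single direction could lie close to a zero of $Q_Z$, and this possibility must be quantified. We claim that, for any nonzero quadratic form $Q$ that is nonnegative on null vectors, a uniformly distributed direction satisfies
\begin{equation}
P\left[Q(n)<\varepsilon\bar Q\right]\le2\sqrt\varepsilon\qquad(0<\varepsilon<1/4)\,.
\label{prob}
\end{equation}
By Finsler's lemma~\cite{Finsler}, $Q_{\mu\nu}+\lambda g_{\mu\nu}$ is positive semidefinite for some $\lambda$. At the largest such $\lambda$ it is singular. Thus $Q$ is a sum of at most three squares $(w\cdot n)^2$, one of which has mean at least $\bar Q/3$. The event in Eq.~(\ref{prob}) forces that square below $3\varepsilon$ times its own mean. This is impossible if $\bm w=0$. Otherwise it reads
\[
|\alpha-\cos\chi|<\rho(\alpha)\equiv\sqrt{\varepsilon(3\alpha^2+1)}\,,\qquad \alpha=|w^0|/|\bm w|\,,
\]
with $\cos\chi$ uniform on $[-1,1]$. For $\alpha\le1$, the probability is at most $\rho(1)=2\sqrt\varepsilon$. For $\alpha>1$, it is at most $\max\{0,(1-\alpha+\rho)/2\}\le\rho(1)/2$, because $\rho-\alpha$ decreases. This proves the claim.

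We treat the sky position of the merger as a uniform draw, independent of the background. Setting $\varepsilon=1/1600$ then gives
\begin{equation}
\bar Q<1.12\times10^{-12}\qquad(95\%\ \textrm{C.L.})\,,
\label{Qlim}
\end{equation}
with no prior on the size or orientation of the coefficients. We use $m=91.19$ GeV, $\Gamma_Z=2.496$ GeV, $m_H=125.09$ GeV, and the SM value $BR(H\to\gamma Z)=1.54\times10^{-3}$~\cite{YR}. For $\Lambda=1$ TeV one has $C_Z=4.4\times10^{-4}$, and
\begin{equation}
BR(Z\to\gamma\gamma)<1.9\times10^{-13}\,,\qquad
BR(H\to\gamma Z^*\to\gamma\gamma\gamma)<5.0\times10^{-16}\,.
\label{result}
\end{equation}
Table~\ref{tab} shows that the improvement exceeds four orders of magnitude even if the contact description fails at 200 GeV. These limits refer to bosons at rest in the solar system.\footnote{For a parent with Lorentz factor $\gamma$, multiply them by at most $16\gamma^2/3$. Indeed, three times the mean of $(w\cdot n)^2$ in its frame is $4(w\cdot U)^2-w\cdot w$. Relative to $3w_0^2+\bm w^2$, this positive form has trace $(16\gamma^2-10)/3$ in the plane of the boost and unit eigenvalues transverse to it.}

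\begin{table}[h]
\caption{Upper limits at 95\% C.L. The first row is the direct limit~\cite{CDF} and the result of inserting it in the estimate of Ref.~\cite{CLMT}. The other rows assume (i) and (ii).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $h$ & $BR(Z\to\gamma\gamma)$ & $BR(H\to\gamma Z^*\to\gamma\gamma\gamma)$\\ \hline
Direct search & & $1.46\times10^{-5}$ & $2.2\times10^{-8}$\\
$\Lambda=200$ GeV & 3.56 & $3.7\times10^{-10}$ & $9.5\times10^{-13}$\\
$\Lambda=500$ GeV & 373 & $3.5\times10^{-12}$ & $9.1\times10^{-15}$\\
$\Lambda=1$ TeV & 6886 & $1.9\times10^{-13}$ & $5.0\times10^{-16}$
\end{tabular}
\end{ruledtabular}
\end{table}

\textbf{The nonresonant contributions.} The decay can also proceed through $H\to\gamma\gamma^*$ with a $\gamma\gamma\gamma$ vertex, or through a contact $H\gamma\gamma\gamma$ vertex. Neither was bounded in Ref.~\cite{CLMT}. We extend assumption (ii) to the operators $FFF$ and $HFFF$. The argument based on Eq.~(\ref{weights}), now with three transverse fields, again leaves only two-form coefficients:
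\begin{equation}
{\cal L}={\cal O}(\bm\eta)+H\,{\cal O}(\bm\xi)\,,\qquad
{\cal O}(\bm\eta)=\tfrac12(\bm\eta_1\cdot\bm F_+)\bm F_+^2+\tfrac12(\bm\eta_3\cdot\bm F_+)\bm F_-^2+\textrm{c.c.}
\end{equation}
Singling out one photon reproduces Eq.~(\ref{Leven}) with $\bm\theta_1=\bm\theta_2=\bm\eta_1$ and $\bm\theta_3=\bm\theta_4=\bm\eta_3$. The form $N$ becomes $N_\eta=84|\bm\eta_1|^2+42|\bm\eta_3|^2$, and similarly for $\bm\xi$.

The channel $X=\gamma\gamma$ follows from Eq.~(\ref{Q}) with $m^4h\to\Lambda^4/2$ and a factor $1/2$ for identical particles. It gives $\bar Q_\gamma=\Lambda^4N_\eta/(2880\pi^2)$. A virtual photon of mass $\mu$ has the width (\ref{Geven}) with $m\to\mu$, where now
\[
R\le\left(\tfrac{25}{756}+\tfrac1{42}+\tfrac2{63}\right)N_\eta=\tfrac{67}{756}N_\eta\,.
\]
With $z=\mu^2/m_H^2$, the internal conversion formula for the sum of the squared diagrams is
\[
dBR=2\,BR(H\to\gamma\gamma)\,|f(\mu^2)|^2(1-z)^3\,\frac{\Gamma_T}{\mu}\,\frac{dz}{\pi z}\,,
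\]
where $\Gamma_T$ is the transverse width and $f$ is the SM $H\gamma\gamma^*$ form factor, normalized to $f(0)=1$. We include the polarization factor $3/2$, the boost factor (\ref{boost}), and a factor of at most 3 for interference among the diagrams. The branching ratio is then at most $C_\gamma\bar Q_\gamma$, with
\begin{equation}
C_\gamma=540\cdot\frac{67}{756}\,f_{max}^2\,BR(H\to\gamma\gamma)\,\frac{m_H^4}{\Lambda^4}\int_0^1dz\,(1-z)^3\,\frac{1+z+z^2}{3}
\simeq5.1\,f_{max}^2\,BR(H\to\gamma\gamma)\,\frac{m_H^4}{\Lambda^4}\,.
\end{equation}

For $X=H\gamma\gamma$, we group the Higgs boson and one photon into a system of mass $\mu$. In its rest frame that photon has $|\bm F_\pm|^2=\mu^2(1-m_H^2/\mu^2)^2$. None of the four scattering amplitudes mixes $\bm Z_+$ with $\bm Z_-$. After integration over its phase space, the pair therefore acts as a $Z$ of mass $\mu$ with weight $(1-m_H^2/\mu^2)^3d\mu^2/(48\pi^2)$. Including the factor $1/2$ for identical photons,
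\begin{equation}
\bar Q_H=\frac{m_H^6N_\xi}{69120\pi^4}\,g(\Lambda^2/m_H^2)\,,
\end{equation}
where
\[
g(r)=\int_1^r\frac{(z-1)^3}{z}\,h\!\left(\frac rz\right)dz
=\frac{r^3}{12}+\frac{17r^2}4+9r-\frac{163}{12}+\frac1{4r}-\left(\frac{3r^2}2+9r+7\right)\ln r-\frac32\ln^2r\,.
\]
The decay amplitudes are $\sqrt2\,\bm\xi_1\cdot(s_{23}\bm v_1+s_{13}\bm v_2+s_{12}\bm v_3)$, the three permutations of $\sqrt2\,s_{23}\,\bm\xi_3\cdot\bm v_1$, and their conjugates. The $\bm v_i$ now refer to the three final photons, and obey the earlier identities with $m\to m_H$. For $x_i=s_{jr}/m_H^2$, the Dalitz-plot averages are $\langle x_1^2(1-x_1)^2\rangle=1/30$ and $\langle x_1^2x_2^2\rangle=1/90$. The phase-space volume is $m_H^2/(256\pi^3)$, so
\begin{equation}
\Gamma_{contact}=\frac{m_H^7}{1536\pi^3}\left(\frac{|\bm\xi_1|^2}{18}+\frac{|\bm\xi_3|^2}{30}\right).
\end{equation}
The parenthesis is at most $N_\xi/1260$. The branching ratio is thus at most $C_H\bar Q_H$, with $C_H=\pi m_H/(28\,g\,\Gamma_H)$.

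The three channels add in Eq.~(\ref{sum}), so the limit (\ref{Qlim}) applies to $Q_Z+Q_\gamma+Q_H$. Whatever the interference among the three decay amplitudes, the triangle and Cauchy-Schwarz inequalities give
\begin{equation}
BR(H\to\gamma\gamma\gamma)\le\Big(\sum_i\sqrt{C_i\bar Q_i}\Big)^2\le\Big(\sum_iC_i\Big)\Big(\sum_i\bar Q_i\Big)\,.
\end{equation}
Take $\Lambda=1$ TeV, $\Gamma_H=4.1$ MeV, and $BR(H\to\gamma\gamma)=2.27\times10^{-3}$~\cite{YR}. Then $g=1.18\times10^4$, $C_H=0.29$, and $C_\gamma=2.8\times10^{-6}f_{max}^2$, where $f_{max}$ is of order one. The three mechanisms together satisfy
\begin{equation}
BR(H\to\gamma\gamma\gamma)<3.3\times10^{-13}\qquad(95\%\ \textrm{C.L.})\,.
\label{total}
\end{equation}

These limits rest on assumptions that the estimate of Ref.~\cite{CLMT} does not need. Assumption (i) excludes theories with signals faster than gravitational waves, which may include noncommutative theories taken as fundamental. Assumption (ii) excludes vertices generated by particles much lighter than $\Lambda$, such as the light-fermion loops of Ref.~\cite{Castro}. We have not improved the bound in those cases. Equation~(\ref{total}) also omits Lorentz-invariant contributions and contact operators with more derivatives.

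In conclusion, causality bounds the widths induced by a local $Z\gamma\gamma$ vertex in terms of the difference between the speeds of gravity and light, with no assumption about cancellations among coefficients. For $\Lambda=1$ TeV, the limits (\ref{result}) are more than seven orders of magnitude below those from direct searches. They leave room for about one $Z\to\gamma\gamma$ decay among the $6\times10^{12}$ $Z$ bosons expected at FCC-ee~\cite{Survey}. A larger signal from Lorentz violation would require light new states, a more general vertex, or a failure of assumption (i).

\end{document}
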